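\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\sdeg}{\operatorname{sdeg}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathbf M}
\newcommand{\nn}{\mathfrak n}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\head}[1]{\medskip\noindent{\textbf{\sffamily #1}}}

\title{Dimension-free and optimal bounds for Stein degree on log Calabi-Yau fibrations}
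\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Qu bounded the Stein degree of a horizontal boundary component of a generalised
log Calabi-Yau fibration in terms of its coefficient $t$ and the relative dimension $d$.
We show that for $t=1$ the Stein degree divides an integer depending only on the dimension
of the dual complex of a general fibre. For arbitrary $t$, one base change of degree dividing
this integer reduces the Stein degrees of all components to a constant depending only on $t$
and the coregularity. We also find the best constant in their theorem for $d=2$, where it is
$\max\{12,2\floor{2/t}\}$, and for $d=3$ and small $t$, where it is $12\floor{2/t}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\KK$ denotes an algebraically closed field of characteristic zero.

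\head{Boundedness of Stein degree.}
Let $S\to Z$ be a surjective projective morphism of varieties over $\KK$. Its
\emph{Stein degree} $\sdeg(S/Z)$ is the degree of the finite part of its Stein factorisation.
For the normalisation $S^{\nor}$, the number $\sdeg(S^{\nor}/Z)$ counts the irreducible
components of a general fibre of $S\to Z$. In his work on moduli of stable minimal models,
Birkar bounded the Stein degree of log canonical (lc) centres on log Calabi-Yau fibrations in
terms of the dimension \cite[Theorem 1.15]{Bir22}. Birkar and Qu extended this as follows.

\begin{theorem}[{\cite[Theorem 1.3]{BQ25}}]\label{BQ}
Let $(X,B+\MM)\to Z$ be a generalised log Calabi-Yau fibration of relative dimension $d$.
If $S$ is a horizontal component of $B$ with coefficient at least $t>0$, then
$\sdeg(S^{\nor}/Z)$ is at most a constant depending only on $d$ and $t$.
\end{theorem}

We write $N(d,t)$ for the smallest such constant, and we set $N(0,t)=1$. A degree count gives
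$N(1,t)=\floor{2/t}$. Theorem~\ref{BQ} has since been extended to arbitrary ground fields of
characteristic zero \cite{BQ26} (see also \cite{OAI26}), and vertical divisors are studied in
\cite{BQ25,BQ25b,JQ26}. The bounds in these papers depend on the dimension and are not
optimal. Here we ask what the bound really depends on, and what its value is.

\head{Main results.}
Take a generalised dlt model of a general fibre of $(X,B+\MM)\to Z$. Let $c$ be the dimension
and $e=d-c$ the codimension of its minimal lc centres, with $e=0$ in the klt case. Thus $c$ is
the \emph{coregularity}, and $e-1$ is the \emph{regularity}, that is, the dimension of the dual
complex.

Let $L(e)$ be the least common multiple of the numbers $\sdeg(S^{\nor}/Z)$, where $S$ is a
horizontal component of coefficient one on an ordinary log Calabi-Yau fibration \emph{of
relative dimension $e$}. It is finite by Theorem~\ref{BQ}, and $L(0)=1$. Put
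\[ C(c,t):=\max\{\, r\,N(c,rt) \mid r\in\mathbb Z,\ 1\le r\le 1/t \,\}. \]
For instance, $C(0,t)=\floor{1/t}$ and $C(1,t)=\floor{2/t}$.

\begin{theorem}\label{main}
Let $(X,B+\MM)\to Z$ be a generalised log Calabi-Yau fibration, and let $e,c$ be as above.
There is a finite Galois cover $Z'\to Z$ with the following properties.
\begin{itemize}
\item[(1)] Its degree divides $L(e)$.
\item[(2)] For every horizontal lc centre $I$, in particular for every horizontal component of
$\floor B$, the number $\sdeg(I^{\nor}/Z)$ divides $\deg(Z'/Z)$, hence $L(e)$.
\item[(3)] For every $t>0$ and every horizontal component $S$ of $B$ with coefficient $\ge t$,
each component $S'$ of $S\times_ZZ'$ dominating $Z'$ satisfies
$\sdeg((S')^{\nor}/Z')\le C(c,t)$. In particular,
\[ \sdeg(S^{\nor}/Z)\le L(e)\,C(c,t). \]
\end{itemize}
\end{theorem}

So for $t=1$ the relative dimension in Theorem~\ref{BQ} can be replaced by $e$, however large
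the fibres are. For $t<1$ the same cover works for all components at once, and what is left
depends only on $t$ and the coregularity. Taking products with abelian varieties shows that
$L(e)$ is the smallest integer for which (1) holds for all pairs of regularity at most $e-1$,
in each relative dimension $d\ge e$. The constant in (3) is optimal for $c\le1$ and $t<1$; see
Examples~\ref{ex-product} and~\ref{ex-many}. The first values of $L$ can be computed.

\begin{theorem}\label{values}
We have $L(1)=2$, $L(2)=120$ and $L(3)=240$. More generally, $L(e)=2L(e-1)$ for odd $e$.
If $e=2$, then the cover in Theorem~\ref{main} has degree at most $12$, and this is attained.
\end{theorem}

Our last result gives the optimal form of Theorem~\ref{BQ} in the first two open dimensions.

\begin{theorem}\label{optimal}
\begin{itemize}
\item[(1)] For every $t\in(0,1]$, we have $N(2,t)=\max\{12,\ 2\floor{2/t}\}$.
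\item[(2)] There is $t_0>0$ such that $N(3,t)=12\floor{2/t}$ for every $t\le t_0$.
\end{itemize}
\end{theorem}

Part (1) determines the constant in the discussion following \cite[Example 1.5]{BQ25}. On a
log Calabi-Yau threefold over a curve, a boundary component with coefficient $>2/7$ cuts out
at most $12$ curves on a general fibre.

\head{Finite groups acting on dual complexes.}
Moraga \cite{Mor21} controlled finite group actions on dual complexes of log Calabi-Yau pairs
in terms of the dimension of the pair; see \cite{Wan25} for related results in low dimension.
Theorem~\ref{main} replaces this dimension by that of the complex.

\begin{corollary}\label{groups}
Let a finite group act on a projective log Calabi-Yau pair over $\KK$ whose dual complex has
dimension $e-1$. Then the induced permutation group of the lc places has order dividing $L(e)$.
\end{corollary}

\head{What remains open.}
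Example~\ref{ex-product} gives $N(d,t)\ge N(d-1,1)\floor{2/t}$ for all $d$ and $t$. By
Theorem~\ref{optimal}, equality holds for small $t$ when $d\le3$. We expect the same in every
dimension, but we do not prove it. Likewise, Theorem~\ref{main}(1) is optimal as a divisibility
statement, but we obtain the inequality $\deg(Z'/Z)\le N(e,1)$ only for $e\le2$.

\head{Structure of the paper.}
Section~\ref{prelim} fixes the conventions. Section~\ref{sec-lc} treats lc centres and proves
Theorem~\ref{values} and Corollary~\ref{groups}. Section~\ref{sec-main} completes the proof of
Theorem~\ref{main}. Section~\ref{sec-vert} gives an estimate for vertical divisors, which is
used in Sections~\ref{sec-two} and~\ref{sec-three} to prove the two parts of
Theorem~\ref{optimal}.

\head{Sketch of some proofs.}
The cover $Z'\to Z$ corresponds to the monodromy group $G$ of the lc places of the generic
fibre. To bound its order we replace $G$ by a Sylow $p$-subgroup. If $G$ fixes an lc place,
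adjunction lowers $e$. If not, we follow \cite{Bir22,BQ25} and pass to a Mori fibre space on
which an lc place is ample. The dual complex of its fibre then has Euler characteristic
divisible by $p$. By the vanishing argument of Koll\'ar and Xu \cite{KX16}, this forces the
minimal lc centres of the fibre to be points, so the fibre has dimension at most $e$.
Arguing one prime at a time with an Euler characteristic is a familiar way to bound the index
of a variety; cf.\ \cite{ELW15}. Part (3) follows by adjunction down to a minimal lc centre,
as is usual in the study of coregularity; cf.\ \cite{FMM22}.

For Theorem~\ref{optimal} we keep track of constants in the strategy of \cite{BQ25}. For
vertical divisors we use geometrically irreducible subvarieties of fibres and plt blow-ups,
an idea of Jiang and Qu \cite{JQ26}. The del Pezzo case is settled by the genus formula.

\section{Preliminaries}\label{prelim}

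We follow \cite[\S2]{BQ25} for generalised pairs (g-pairs) and their singularities.
Log discrepancies are denoted by $a(\,\cdot\,)$.

\subsection{Pairs over function fields}
From now on, $k$ denotes a finitely generated extension of $\KK$, and varieties over $k$ are
geometrically integral. For an integral $k$-scheme $V$ of finite type, let $k_V$ be the
algebraic closure of $k$ in $k(V)$, and put
\[ \nn(V)=\nn(V/k):=[k_V:k]. \]
This is the number of components of $V_{\bar k}$. They are permuted transitively by
$\Gal(\bar k/k)$, and they are disjoint if $V$ is normal. If $V$ dominates a $k$-variety with
function field $K$, then $k_V\otimes_kK$ is a subfield of $k(V)$. Hence, for the generic fibre
$V_K$,
\begin{equation}\label{divides}
\nn(V/k)\ \text{ divides }\ \nn(V_K/K).
\end{equation}

A \emph{CY pair} over $k$ is a projective g-lc g-pair $(X,B+\MM)$ over $k$ with
$K_X+B+\MM_X\sim_\RR0$. It is \emph{ordinary} if $\MM=0$. We often denote it just by $X$. The
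\emph{coefficient} of a prime divisor $S$ over $X$ is $1-a(S,X,B+\MM)$. The generic fibre of a
generalised log Calabi-Yau fibration is a CY pair, and $\sdeg(S^{\nor}/Z)$ is the number $\nn$
of the generic fibre of $S$. Conversely, an ordinary CY pair spreads out to a log Calabi-Yau
fibration.

We use the MMP, g-dlt models, extraction of divisors and the canonical bundle formula
\cite{BCHM,BZ16,Bir19} over $k$; see \cite[\S\S2--3]{BQ26}. In particular, finitely many
divisors with positive coefficients can be realised on one $\QQ$-factorial g-dlt model.

\subsection{Lc centres}\label{centres}
Let $(X,B+\MM)$ be a g-dlt CY pair. Its lc centres are the strata of $\floor B$. Each of them,
say $V$, is normal, and adjunction makes it a g-dlt CY pair over $k_V$ whose lc centres are the
lc centres of $X$ properly contained in $V$. We need the connectedness principle
\cite{Bir24,FS23}: \emph{over $\bar k$, the divisor $\floor B$ is connected, or it is the
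disjoint union of two prime divisors}. By induction, it implies that all minimal lc centres
have the same dimension $c(X)$. We put $e(X)=\dim X-c(X)$. If $\floor B=0$, we regard $X$ as
its own minimal centre. Both numbers are crepant birational invariants, so they are defined for
every CY pair.

\begin{lemma}\label{mfs}
Let $S$ be a prime divisor with coefficient $b>0$ over a CY pair $(X,B+\MM)$ of dimension $d$.
After passing to a crepant birational model, $S$ is a divisor on $X$ and there is a Mori fibre
space $X\to Z$ whose generic fibre $F$ over $K=k(Z)$ has the following properties.
\begin{itemize}
\item[(1)] $F$ is a $\QQ$-factorial klt Fano variety of Picard number one, $S_F\ne0$,
$(F,bS_F)$ is lc, and $-(K_F+bS_F)$ is nef.
\item[(2)] $a(E,X,B+\MM)\le a(E,F,bS_F)$ for every divisor $E$ over $F$, with equality if
$K_F+bS_F\equiv0$.
\end{itemize}
In particular, $\nn(S)\le\nn(S_F/K)\le N(d,b)$.
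\end{lemma}

\begin{proof}
Take a $\QQ$-factorial g-dlt model containing $S$, and run an MMP on
$K_X+B-bS+\MM_X\sim_\RR-bS$. By \cite[Lemma 4.4]{BZ16}, it ends with a Mori fibre space on which
$S$ is relatively ample. The divisors $(B-bS)|_F$ and $\MM_X|_F$ are pseudo-effective, hence
nef, and their sum is numerically $-(K_F+bS_F)$. On a high resolution of $F$, the negativity
lemma shows that the nef part is the pullback of $\MM_X|_F$ minus an effective divisor $R$.
This gives (1) and the inequality in (2). If $K_F+bS_F\equiv0$, then $(B-bS)|_F=0$ and $-R$ is
nef, so $R=0$.

Finally, adding a general member of $|-(K_F+bS_F)|_\RR$ gives an ordinary CY pair. The last
claim follows from \eqref{divides}, because $N(d,b)$ is non-decreasing in $d$, as one sees by
taking products.
\end{proof}

\begin{lemma}\label{different}
Let $(Y,E+bS)$ be an lc pair, where $Y$ is klt, $E\neq S$ are prime divisors and $b>0$. Let $P$
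be a component of $E\cap S$ of codimension two in $Y$. Let $r$ be the number of branches of $S$
in the strict henselisation of $Y$ at the generic point of $P$. Then $E$ is regular at this
point, and the coefficient of $P$ in the different lies in $[rb,1]$.
\end{lemma}

\begin{proof}
This is a statement about surface germs. As $S$ contains $P$, the pair $(Y,E)$ is plt at the
generic point of $P$, so $E$ is regular there. By Shokurov's formula
\cite[Chapters 3 and 4]{Kol13}, the coefficient is $1-(1-b\sum_{i=1}^rm_i)/m$ for some positive
integers $m,m_i$. It is at most one, so $b\sum m_i\le1$. Hence it is at least
$b\sum m_i\ge rb$.
\end{proof}

\section{Stein degree of lc centres}\label{sec-lc}

\subsection{The monodromy group}
For a CY pair $X$ over $k$, let $G(X)$ be the image of $\Gal(\bar k/k)$ in the permutation
group of the lc places of $X_{\bar k}$. It is a crepant birational invariant, and it acts on
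the lc centres of every crepant model.

\begin{lemma}\label{free}
Let $X$ be a g-dlt CY pair. Then $G(X)$ acts freely on the minimal lc centres of $X_{\bar k}$.
In particular it is finite, and for every lc centre $V$ of $X$ we have
\begin{equation}\label{adj}
|G(X)|=\nn(V)\cdot|G(V)|,
\end{equation}
where $V$ is viewed as a CY pair over $k_V$.
\end{lemma}

\begin{proof}
Replacing $k$ by the fixed field of a stabiliser, we assume that one minimal lc centre $W$ is
geometrically irreducible, and we show that $G(X)=1$.

We first prove, by induction on the dimension, that all lc centres are geometrically
irreducible. A component $E$ of $\floor B$ containing $W$ is normal, hence geometrically
irreducible. By induction, so are all lc centres contained in $E$. If another component $E'$
meets $E$, then $E\cap E'$ contains a minimal lc centre, and the same argument applies to $E'$.
This settles the case when $\floor B_{\bar k}$ is connected. Otherwise $\floor B_{\bar k}$
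consists of two disjoint prime divisors by \S\ref{centres}. One of them is Galois invariant,
hence so is the other.

Every lc place is a monomial valuation with respect to the components of $\floor B$ at the
generic point of a stratum. Thus $G(X)=1$, and the action is free. It follows that
$|G(X)|=\nn(W)$ for every minimal lc centre $W$. Taking $W\subseteq V$ gives \eqref{adj}.
\end{proof}

Blowing up the generic point of a stratum $V$ produces an lc place $E$ with $\nn(E)=\nn(V)$. So
$L(e)$ is the least common multiple of the orders $|G(X)|$ of ordinary CY pairs of dimension
$e$. Let $X_1,X_2$ be ordinary dlt CY pairs over $k_1,k_2$, and form their product over the
fraction field of $k_1\otimes_\KK k_2$. A product $W_1\times W_2$ of minimal lc centres is a
minimal lc centre. It is integral since $\KK$ is algebraically closed, and it has
$\nn(W_1)\nn(W_2)$ geometric components. Applying this for each prime separately, we get
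\begin{equation}\label{super}
L(e_1)L(e_2)\ \text{ divides }\ L(e_1+e_2).
\end{equation}

\subsection{The dual complex of a Mori fibre}\label{setup}
Let $X$ be a CY pair with $e(X)>0$. Apply Lemma~\ref{mfs} to an lc place $S$, and put
$f=\dim F$. Let $(F',D')$ be a $\QQ$-factorial dlt model of $(F,S_F)$ over $K$, and let $\DD$
be the dual complex of $D'_{\bar K}$. By Lemma~\ref{mfs}(2), lc places of $(F,S_F)$ are lc
places of $X$. Hence $\dim\DD\le e(X)-1$. Moreover, blowing up strata and using
\eqref{divides}, we see that
\begin{equation}\label{orbits}
\text{the size of each Galois orbit of cells of $\DD$ is divisible by $\nn(E)$}
\end{equation}
for some lc place $E$ of $X$, depending on the orbit.

\begin{lemma}\label{acyclic}
Assume that $\DD$ is not $\QQ$-acyclic. Then
\begin{itemize}
\item[(1)] $K_F+S_F\sim0$ over $\bar K$, $\dim\DD=f-1$, and $\chi(\DD)=1-(-1)^f$;
\item[(2)] there is a CY pair $V$ with $\dim V=\dim X-f$ and $e(V)=e(X)-f$ such that $|G(X)|$
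divides $|G(F,S_F)|\cdot|G(V)|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We work over $\bar K$. There are injections
$H^i(\DD,\bar K)\hookrightarrow H^i(D',\OO_{D'})$; see \cite[\S4]{KX16}. (The dlt case reduces
to the snc case on a thrifty resolution, since dlt pairs are rational \cite[\S2.5]{Kol13}.) The
variety $F'$ is of Fano type by \cite[2.13(7)]{Bir19}, so $\OO_{F'}$ has no higher cohomology.
Hence for all $i\ge0$ we get injections of reduced cohomology
\[ \widetilde H^i(\DD,\bar K)\hookrightarrow H^{i+1}(F',\OO(-D'))
   \cong H^{f-1-i}(F',\OO(K_{F'}+D'))^\vee. \]
If $-(K_F+S_F)$ is ample, then $-D'-K_{F'}$ is nef and big, and the middle groups are zero by
Kawamata--Viehweg vanishing. This contradicts our assumption, so $K_{F'}+D'\equiv0$. As $F'$ is
of Fano type, the groups on the right now vanish for $i\ne f-1$. For $i=f-1$ the group has
dimension at most one, and it is nonzero only if $K_{F'}+D'\sim0$. This proves (1).

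(2) Take a g-dlt model over the Mori fibre space $X$. By (1) and Lemma~\ref{mfs}(2), its
generic fibre over $Z$ is a dlt model of $(F,S_F)$ whose minimal lc centres are closed points.
Let $V$ be the closure of one of them. It is an lc centre of codimension $f$, so
$e(V)=e(X)-f$. By \eqref{divides} and Lemma~\ref{free}, $\nn(V)$ divides
$\nn(V_K/K)=|G(F,S_F)|$. Now apply \eqref{adj}.
\end{proof}

\begin{theorem}\label{order}
For every CY pair $X$, the order of $G(X)$ divides $L(e(X))$.
\end{theorem}

\begin{proof}
We use induction on $\dim X$, and we may assume that $e=e(X)>0$. It is enough to treat the
Sylow subgroups of $G(X)$. Replacing $k$ by the fixed field of one of them, we assume that
$G(X)$ is a $p$-group. Then $\nn(E)$ is a power of $p$ for every lc place $E$.

Suppose that $\nn(E)=1$ for some lc place $E$, and realise $E$ on a g-dlt model. By
\eqref{adj} and induction, $|G(X)|=|G(E)|$ divides $L(e-1)$, which divides $L(e)$ by
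\eqref{super}.

Otherwise $p$ divides $\chi(\DD)$ by \eqref{orbits}, so $\DD$ is not $\QQ$-acyclic. By
Lemma~\ref{acyclic}, $(F,S_F)$ is an ordinary CY pair of dimension $f$, so $|G(F,S_F)|$ divides
$L(f)$. By the same lemma and induction, $|G(X)|$ divides $L(f)L(e-f)$. We conclude by
\eqref{super}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
Call the group $H$, and choose a Galois extension $k'/k$ with group $H$. Twisting the pair by
$k'/k$ gives a CY pair over $k$ whose monodromy group is the image of $H$. Now apply
Theorem~\ref{order}.
\end{proof}

\begin{lemma}\label{two}
If $e(X)\le1$, then $|G(X)|\le2$. If $e(X)=2$, then $|G(X)|$ divides $2\nu$ for some $\nu\le6$.
If $\dim X=2$ and $|G(X)|>4$, then all log discrepancies of $X$ are integers.
\end{lemma}

\begin{proof}
The first claim follows from \S\ref{centres}. Let $e(X)=2$. If some lc place has $\nn(E)=1$,
then $|G(X)|\le2$ by \eqref{adj}. Otherwise the graph $\DD$ has no Galois invariant vertex or
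edge by \eqref{orbits}, so it is not a tree, and Lemma~\ref{acyclic} applies. If $f=1$, then
$|G(X)|$ divides $4$. If $f=2$, then $|G(X)|$ divides $|G(F,S_F)|$, and $K_F+S_F\sim0$
geometrically. This gives the last claim.

It remains to treat $(F,S_F)$ when $f=2$. Take the minimal resolution and run an MMP on its
canonical divisor. We reach a crepant model $(Y,D)$, where $Y$ is smooth and is either a conic
bundle or a del Pezzo surface of Picard number one. Geometrically, $D$ is a connected singular
nodal anticanonical curve. So it is a cycle of $\nu$ rational curves with $\nu$ nodes. By
Lemma~\ref{free}, the monodromy group acts freely on the $2\nu$ pairs formed by a node and a
branch at it.

On a conic bundle, $D$ has at most two horizontal components. The remaining ones form at most
two chains, each inside a fibre, so $\nu\le6$. On a del Pezzo surface, $\nu\le K_Y^2$. If
$K_Y^2>6$, then $Y$ is a form of $\PP^2$ or $\PP^1\times\PP^1$, and $\nu\le4$.
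\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
The cover in Theorem~\ref{main} will be the one with group $G(X)$. Consider $\PP^1$ with two
points, $\PP^1\times\PP^1$ with its toric boundary, the del Pezzo surface of degree five with a
pentagon of lines, and the one of degree six with its hexagon. These pairs have groups of
automorphisms of orders $2,8,10,12$ which act faithfully on their dual complexes. Twisting as
above, and using Lemma~\ref{two}, we get $L(1)=2$, $L(2)=120$, and the last assertion.

Let $e\ge3$ be odd. By \eqref{super}, it suffices to show that $|G(X)|$ divides $2L(e-1)$ when
$e(X)=e$ and $G(X)$ is a $p$-group. If some lc place has $\nn(E)\le2$, this follows from
\eqref{adj} and Theorem~\ref{order}. Otherwise \eqref{orbits} shows that $\chi(\DD)$ is
divisible by $p$ if $p$ is odd, and by $4$ if $p=2$. So $\chi(\DD)\notin\{1,2\}$. By
Lemma~\ref{acyclic}, $f$ is even and $|G(X)|$ divides $L(f)L(e-f)$. By induction on $e$ this
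product equals $2L(f)L(e-f-1)$, which divides $2L(e-1)$.
\end{proof}

\section{Stein degree of arbitrary boundary components}\label{sec-main}

\begin{theorem}\label{split}
Let $X$ be a CY pair with $G(X)=1$, and let $S$ be a prime divisor over $X$ with coefficient
$b>0$. Then $\nn(S)\le C(c(X),b)$.
\end{theorem}

\begin{proof}
Put $c=c(X)$. We use induction on $e(X)$. If $e(X)=0$, then $c=\dim X$ and Lemma~\ref{mfs}
applies. So let $E$ be an lc place. We may assume that $b<1$, and that $X$ is a
$\QQ$-factorial g-dlt model containing $E$ and $S$.

\emph{Step 1}. Run an MMP on $-E$ as in Lemma~\ref{mfs}. The divisor $E$ is positive on each
contracted ray, including the ray of the final Mori fibre space. Hence $E$ is never contracted,
and $S$ meets $E$ as soon as it contains a contracted curve.

Suppose that $S$ and $E$ are disjoint on every model of the MMP. Then $S$ survives and is finite
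over the base $Z$ of the Mori fibre space. So the fibres are curves and $S$ is horizontal.
Taking degrees on the generic fibre gives $1+b\deg(S/Z)\le2$. Thus
$\nn(S)\le\floor{1/b}\le C(c,b)$.

\emph{Step 2}. Otherwise replace $X$ by a model on which the divisors $S$ and $E$ meet. It is
$\QQ$-factorial and klt, so $(X,E+bS)$ is lc and $S\cap E$ has a component $P$ of codimension
two. Let $r$ be as in Lemma~\ref{different}. By Galois symmetry, each geometric component of
$S$ contains a geometric component of $P$. Each of the latter lies on at most $r$ of the
former. Hence $\nn(S)\le r\,\nn(P)$.

Adjunction makes $E^{\nor}$ a CY pair over $k$, crepant birational to the one obtained on the
g-dlt model. It has coregularity $c$, and its monodromy group is trivial by \eqref{adj}. The
generalised different is at least the ordinary one \cite[Remark 4.8]{BZ16}, so $P$ has
coefficient at least $rb$. By induction, $\nn(S)\le r\,C(c,rb)\le C(c,b)$.
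\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=\KK(Z)$, and let $G$ be the monodromy group of the generic fibre. Let $k'/k$ be the
Galois extension with group $G$, and let $Z'$ be the normalisation of $Z$ in $k'$. Then (1) is
Theorem~\ref{order}. The geometric components of the generic fibre of $I$ form an orbit of $G$,
which gives (2). Over $k'$ the monodromy group is trivial, so (3) follows from
Theorem~\ref{split}.
\end{proof}

\begin{exa}\label{ex-product}
Let $m=\floor{2/t}$, and let $S=\{x^m=u\}\subset\PP^1$ over $\KK(u)$. Complete $tS$ to a CY
boundary by general points. Then $\nn(S)=m$. For $t<1$ this pair is klt, so $C(1,t)$ is optimal.

Next take an ordinary CY pair of dimension $d-1\ge1$ with a boundary component $E$ of
coefficient one and $\nn(E)=N(d-1,1)$. It exists by Lemma~\ref{mfs}. Form the product as in the
proof of \eqref{super}, and blow up the generic point of $S\times E$. The exceptional divisor
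has coefficient $t$ and $m\,\nn(E)$ geometric components. Therefore
\[ N(d,t)\ge N(d-1,1)\floor{2/t}. \]
By Section~\ref{sec-lc}, $N(1,1)=2$ and $N(2,1)=12$. This gives the lower bounds in
Theorem~\ref{optimal}.
\end{exa}

\begin{exa}\label{ex-many}
Let $m=\floor{1/t}\ge2$. Let $A$ be a very ample line bundle on a smooth projective toric
surface, and let $g$ be the generic section of $A^m$, defined over the field $k$ generated by
its coefficients. On the projective completion of the total space of $A$, with fibre coordinate
$y$, let $B$ be the sum of the section at infinity, the preimage of the toric boundary, and
$\frac1m\{y^m=g\}$. This is a log smooth CY threefold with $c=0$ and $G=1$.

Over the $j$-th torus fixed point of the surface, blow up the point $y^m=a_j$, where $a_j$ is
the corresponding coefficient of $g$. We get a divisor with coefficient $1/m$ and field of
constants $k(a_j^{1/m})$. Thus $C(0,t)$ is optimal. These fields are linearly disjoint, and
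there can be arbitrarily many of them. So no cover of bounded degree improves
Theorem~\ref{main}(3) for $c=0$.
\end{exa}

\section{Stein degree of vertical divisors}\label{sec-vert}

We write $C(f,b^-)$ for the minimum of $C(f,b')$ over $0<b'<b$. Note that
$C(1,b^-)=\floor{2/b}$.

\begin{lemma}\label{local}
Let $X$ be a $\QQ$-factorial klt variety, $S$ a prime divisor, and $x\in S$ a point of
codimension at most $f+1$ in $X$. Assume that $(X,bS)$ is lc near $x$. Then $S^{\nor}$ has a
point $y$ over $x$ with $[k(y):k(x)]\le C(f,b^-)$.
\end{lemma}

\begin{proof}
We may assume that $x$ has codimension at least two. Fix $b'<b$, so that $(X,b'S)$ is klt near
$x$. After shrinking $X$, there are a divisor $H\ge0$ and a plt blow-up $Y\to X$ centred at $x$;
see \cite[\S2]{JQ26}. Its exceptional locus is a prime divisor $E$ with $-E$ relatively ample.
The pair $(Y,E+b'S_Y+H_Y)$ is plt and crepant over $(X,b'S+H)$. The fibre $E_x$ is
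geometrically integral, so adjunction makes it a CY pair over $k(x)$ of dimension at most $f$.

Choose a component $P$ of $S_Y\cap E$ meeting $E_x$, and let $r$ be as in
Lemma~\ref{different}. Then $rb'\le1$ and $\nn(P_x/k(x))\le N(f,rb')$. There is a point of
$S_Y^{\nor}$ over the generic point of $P$ whose residue field has degree at most $r$ over
$k(P)$. Let $y$ be its image in $S^{\nor}$. As $k(y)$ is algebraic over $k(x)$, we get
$[k(y):k(x)]\le r\,N(f,rb')\le C(f,b')$.
\end{proof}

\begin{lemma}\label{vertical}
Let $(X,B)$ be an ordinary CY pair of dimension $d$, with $B$ rational and $X$ $\QQ$-factorial
and klt. Let $X\to Z$ be a Mori fibre space of relative dimension $f<d$. Let $S$ be a prime
divisor over $X$ with coefficient $b>0$ which does not dominate $Z$. Then there are
$\beta,\beta'\in[b,1]$ such that
\[ \beta+\beta'\ge1+b\quad\text{and}\quad \nn(S)\le N(d-f,\beta)\,C(f,(\beta')^-). \]
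\end{lemma}

\begin{proof}
Extract $S$. The resulting variety is of Fano type over $Z$ by \cite[2.13(7)]{Bir19}. Replace
it by a good minimal model of $-S$ over $Z$, and replace $Z$ by the corresponding ample model,
which is birational to $Z$. By the negativity lemma, $S$ is not contracted. We obtain a
contraction $g\colon X\to Z$ with $S\sim_\QQ0/Z$. So $S$ is the whole preimage of a prime
divisor $T$.

Write $g^*T=mS$ over the generic point $\eta$ of $T$, and let $\lambda$ be the lc threshold of
$g^*T$ with respect to $(X,B)$ over $\eta$. Put $\beta=1-\lambda$ and $\beta'=b+m\lambda$. Both
are at most one and their sum is at least $1+b$, so both are at least $b$. The canonical bundle
formula makes $Z$ a CY pair in which $T$ has coefficient $\beta$. Hence
$\nn(T)\le N(d-f,\beta)$.

The generic fibre of $g$ is rationally connected, and $Z$ is regular at $\eta$. By
\cite{HX09}, the fibre $X_\eta$ then contains a geometrically irreducible $k(T)$-subvariety.
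Its generic point $x$ lies on $S$ and has codimension at most $f+1$, and $(X,\beta'S)$ is lc
near $x$. Take $y$ as in Lemma~\ref{local}. The algebraic closure of $k(T)$ in $k(S)$ embeds
into $k(y)$, and it is linearly disjoint from $k(x)$. So
$\nn(S_\eta/k(T))\le C(f,(\beta')^-)$. Finally, $\nn(S)\le\nn(T)\,\nn(S_\eta/k(T))$.
\end{proof}

\section{The optimal bound in relative dimension two}\label{sec-two}

\begin{proof}[Proof of Theorem~\ref{optimal}(1)]
The lower bound is in Example~\ref{ex-product}. Suppose that $S$ has coefficient $b>0$ over a CY
surface $X$, and that $n:=\nn(S)$ satisfies
\begin{equation}\label{bad}
n\ge13\quad\text{and}\quad n>2\floor{2/b}.
\end{equation}
Then $2/b<\lceil n/2\rceil$. Hence $bn>3.7$, and $bn>4$ if $n$ is even. We derive a
contradiction.

\emph{Step 1}. In this step, we show that a pair satisfying \eqref{bad} is klt. Otherwise
$c\le1$, and $n\le|G(X)|\,C(c,b)$ by Theorem~\ref{split}. If $|G(X)|\le2$, this gives
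$n\le2\floor{2/b}$. If $2<|G(X)|\le4$, then $c=0$ by Lemma~\ref{two}, so
$n\le4\floor{1/b}\le2\floor{2/b}$. If $|G(X)|>4$, then $b=1$ and $n\le12$ by Lemma~\ref{two}.

\emph{Step 2}. In this step, we reduce to smooth del Pezzo surfaces. Condition \eqref{bad}
persists if $b$ is increased or slightly decreased. By Lemma~\ref{mfs}, we may assume that the
pair is ordinary with rational boundary. Take the minimal resolution and run an MMP on its
canonical divisor. We get a crepant model $(Y,B)$ with $Y$ a smooth Mori fibre space.

Assume that $Y$ is a conic bundle. If $S$ is horizontal, then $n\le2/b$. If not,
Lemma~\ref{vertical} gives $n\le pq$ with integers $p,q\le\floor{2/b}$ such that
$2/p+2/q\ge1+b$. By \eqref{bad}, $p,q\ge3$ and $pq\ge13$. This leaves only $\{p,q\}=\{3,5\}$.
But then $n\le15$ and $b\le1/15$, against \eqref{bad}. So $Y$ is a del Pezzo surface of Picard
number one.

\emph{Step 3}. In this step, we reduce to an irreducible boundary. The effective divisors
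$B'\equiv-K_Y$ supported in $\supp B$ form a simplex. The coefficient of $S$ is an affine
function on it, so it is at least $b$ at some vertex $\gamma\Gamma$, where $\Gamma$ is a prime
divisor. By Step 1, no pair on the segment from $B$ to $\gamma\Gamma$ is lc but not klt. Hence
$(Y,\gamma\Gamma)$ is klt, and we may assume that $B=\gamma\Gamma$.

Put $\delta=K_Y^2$. Either $Y$ is a form of $\PP^2$ or $\PP^1\times\PP^1$, or $\delta\le6$ and
$K_Y$ is primitive. Accordingly, $\gamma<1$ is of the form $3/j$, $2/j$ or $1/j$ with $j$ an
integer. Let $\Gamma$ have $q$ geometric components, each of anticanonical degree $d_0$. Then
$\gamma qd_0=\delta$.

If $S=\Gamma$, then $\delta/d_0=bn>3.7$. So either $\delta=4d_0$, or $d_0=1$ and
$\delta\in\{5,6\}$. In the first case $2/b$ is an integer and $n=4/b$. In the second, $Y$ has
at most ten lines. Both contradict \eqref{bad}, so $S$ is exceptional over $Y$.

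From now on we work over $\bar k$. Let $\mu_z$ be the multiplicity of the birational transform
of $\Gamma$ at a proper or infinitely near point $z$, and put $m_z=\gamma\mu_z$. The genus
formula gives $\sum\mu_z(\mu_z-1)\le\Gamma^2+K_Y\cdot\Gamma+2q$. Multiplying by $\gamma^2$, we get
\begin{equation}\label{genus}
\sum_z m_z(m_z-\gamma)\le\delta\Big(1-\gamma+\frac{2\gamma}{d_0}\Big)\le\max\{8,\ 9-3\gamma\}.
\end{equation}
For the last inequality, note that $d_0\ge3$ if $\delta=9$. Also, $d_0=1$ forces $\delta\le5$
and $\gamma\le1/2$, since for $\delta=6$ there are only six lines and $\gamma<1$.

\emph{Step 4}. Let $x$ be the centre of a geometric component of $S$. Let $\ell$ be the number
of conjugates of $x$, and let $s$ be the number of geometric components of $S$ centred at $x$.
Then $n=\ell s$. In this step, we show that $s\ge2$.

A pair on a smooth surface is canonical at points of multiplicity at most one
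\cite[Theorem 4.5]{KM98}. So $m_x>1$, and the shape of $\gamma$ gives $m_x\ge1+\gamma/3$. If
$\gamma\le1/2$, then $m_x(m_x-\gamma)\ge7/9$. Otherwise $\gamma\ge3/5$ and
$m_x(m_x-\gamma)\ge2\gamma^2\ge18/25$. By \eqref{genus}, $\ell\le12$. Hence $s\ge2$.

\emph{Step 5}. In this step, we study how the $s$ divisors separate. Blow up $x_1=x$, and
continue blowing up as long as they have a common centre. Call the points $x_1,\dots,x_h$, and
write $m_i=m_{x_i}$ and $\mu=\mu_{x_h}$. Let $E$ be the last exceptional curve, and let
$\alpha<1$ be its coefficient. By the fact just quoted, all the crepant boundaries along the way
are effective. So $m_h\le1+\alpha<2$. We claim that
\begin{equation}\label{branch}
\mu\ge s\quad\text{and}\quad b\le\frac{m_h}{s}-(1-\alpha).
\end{equation}

The centres of the $s$ divisors are $s_1\ge2$ points of $E$, permuted transitively by the
stabiliser of $x$. None of them lies on another exceptional curve, since such intersection
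points are fixed. Let $y$ be one of the centres. Let $\iota$ be the local intersection number at
$y$ of $E$ and the birational transform $\Gamma'$ of $\Gamma$. Then $1\le\iota\le\mu/s_1$, so
$\gamma\iota<1$. By inversion of adjunction, $E+\Gamma'/\iota$ is an lc boundary near $y$.

Let $v$ be a divisor centred at $y$, and let $A\ge1$ be its log discrepancy for the boundary
$E$. Then $\ord_v\Gamma'\le\iota A$, and therefore
\[ a(v,Y,B)=(1-\alpha)\ord_vE+A-\gamma\ord_v\Gamma'\ \ge\ (1-\alpha)+(1-\gamma\iota). \]
So the coefficient of $v$ is at most $\gamma\iota-(1-\alpha)<\alpha$. If $s_1=s$, this proves
\eqref{branch}. If not, repeat the construction at $y$ with the $s/s_1$ divisors centred there.
The new numbers satisfy $\alpha'<\alpha$ and $\mu'\le\iota\le\mu/s_1$, so \eqref{branch} follows
by induction on $s$. In particular $sb<2$, and \eqref{bad} gives $\ell\ge3$.

Put $w=1+\alpha$. We also claim that $\sum m_i^2\ge w^2$. Let $p_i$ be the order along $E$ of the
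total transform of the $i$-th exceptional curve. Put $A_0=a(E,Y,0)=1+\sum p_i\ge2$. Then
$\sum p_im_i=A_0-(1-\alpha)$. The simple complete ideal $\mathfrak a$ attached to $E$ has
multiplicity $\sum p_i^2=\ord_E\mathfrak a$. The product of this multiplicity and
$\lct(\mathfrak a)^2$ is at least $4$ by \cite{dFEM04}. Hence $\sum p_i^2\le A_0^2/4$, and the
Cauchy--Schwarz inequality gives
\[ \sum m_i^2\ge4\Big(1-\frac{1-\alpha}{A_0}\Big)^2\ge w^2. \]

\emph{Step 6}. As $\mu_{x_i}\ge\mu$ for all $i$, Step 5 and \eqref{genus} give
\begin{equation}\label{final}
(1-1/\mu)\,\ell w^2\le\max\{8,\ 9-3\gamma\}.
\end{equation}
On the other hand, \eqref{branch} and $m_h\le w$ give $w\ge s(2+b)/(s+1)$. Thus
\[ \ell w^2>\frac{(2\ell s+\theta)^2}{\ell(s+1)^2}, \]
with $\theta=3.7$, and with $\theta=4$ if $n$ is even. For $\ell\ge3$ and $s\ge2$, the right hand
side increases with $\ell$ and with $s$. Recall that $\mu\ge s$ and $\ell s\ge13$. There are four
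cases.
\begin{itemize}
\item If $\ell\ge5$ and $s\ge3$, then $\ell w^2>14$ and $\mu\ge3$, against \eqref{final}.
\item If $\ell=4$, then $s\ge4$. So $\ell w^2>12.7$ and $\mu\ge4$, against \eqref{final}.
\item If $\ell=3$, then $s\ge5$ and $\ell w^2>10.5$. The left hand side of \eqref{final} exceeds
$8$, so $10.5(1-1/\mu)<9-3\gamma$. Since $3\gamma\mu>3sb>3.7$, this gives $1.5\mu<6.8$, which
contradicts $\mu\ge5$.
\item If $s=2$, then $\ell\ge7$ and $\ell w^2>16.2$. So \eqref{final} forces $\mu=2$ and
$\gamma<0.3$. Then \eqref{branch} gives $w>2-\gamma>1.7$. Hence $\ell w^2>20$, against
\eqref{final}. \qedhere
\end{itemize}
\end{proof}

From the definition of $C$ we now get
\begin{equation}\label{Ctwo}
C(2,b^-)=C(2,b)=12\floor{1/b}.
\end{equation}

\section{The optimal bound in relative dimension three}\label{sec-three}

\begin{lemma}\label{movable}
Let $(X,B)$ be a $\QQ$-factorial projective klt pair of dimension $d$ over an algebraically
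closed field of characteristic zero, with $K_X+B\sim_\QQ0$. Then the coefficients of the
components of $B$ of positive Iitaka dimension add up to at most $2d$.
\end{lemma}

\begin{proof}
We may assume that $B\ne0$. A $K_X$-MMP contracts none of these components, so we may assume
that there is a Mori fibre space $X\to Z$, say of relative dimension $f$. The horizontal
components are proportional on the geometric generic fibre. By non-negativity of the complexity
\cite[Corollary 1.3]{BMSZ18}, their coefficients add up to at most $f+1\le2f$.

The vertical ones are the preimages of distinct prime divisors on $Z$ of positive Iitaka
dimension. Their coefficients in the discriminant are at least as large as those in $B$. The
variety $Z$ is $\QQ$-factorial, and by \cite{Amb05} it carries a klt Calabi-Yau boundary which
is at least the discriminant. So they add up to at most $2(d-f)$ by induction.
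\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}(2)]
By Example~\ref{ex-product}, it suffices to prove the following. If $S$ has coefficient $b>0$
over a CY threefold, then $n:=\nn(S)$ is at most $12\floor{2/b}$ or at most an absolute constant.

\emph{Step 1}. By Lemma~\ref{mfs} and part (1), we may assume that $X$ is a $\QQ$-factorial klt
Fano threefold of Picard number one, that $(X,bS)$ is lc, and that $-(K_X+bS)$ is nef. Increase
$b$ as far as these conditions allow. Then $b$ is rational.

Suppose that $-(K_X+bS)$ is ample. Then $(X,bS)$ is not klt. Over $\bar k$ it has a unique
minimal lc centre \cite[Theorem 6.6]{Amb03}. This centre descends to a geometrically irreducible
subvariety of $S$. Applying Lemma~\ref{local} at its generic point, as in the proof of
Lemma~\ref{vertical}, we get $n\le12\floor{1/b}$ by \eqref{Ctwo}. So we may assume that
$K_X+bS\sim_\QQ0$.

Extract all divisors $E$ with $a(E,X,0)\le1/2$, and then run an MMP on the canonical divisor. We
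get a crepant model $(Y,B)$ and a Mori fibre space $Y\to Z$, where $Y$ is $\QQ$-factorial and
$\frac12$-lc. Every component of $B$ other than $S$ has coefficient at least $1/2$. The divisor
$S$ may have been contracted.

\emph{Step 2}. Assume that $\dim Z>0$. If $S$ dominates $Z$, then
$n\le N(2,b)\le12\floor{2/b}$. Otherwise Lemma~\ref{vertical}, part (1) and \eqref{Ctwo} give
\[ n\le\max\{12,2\floor{2/\beta}\}\cdot\floor{2/\beta'}\quad\text{or}\quad
   n\le\floor{2/\beta}\cdot12\floor{1/\beta'}, \]
where $\beta,\beta'\in[b,1]$ and $\beta+\beta'>1$. If both numbers are at least $1/3$, then
$n\le216$. If not, one of them exceeds $2/3$. In each of the resulting four cases the product is
at most $12\floor{2/b}$.

\emph{Step 3}. Assume that $Z$ is a point. By \cite[Theorem 1.1]{Bir21}, a bounded multiple of
$-K_Y$ embeds $Y$ over $k$ with bounded degree.

Suppose that $S$ is exceptional over $Y$. Then $\supp B$ has bounded degree. So $(Y,\supp B)$ is
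a $k$-point of a fixed parameter scheme of finite type over $\KK$. Stratify this scheme and
resolve the universal family, as in \cite[\S6]{BQ25}. We get a log resolution $W\to Y$ over $k$
on which the snc divisor $D$, formed by the exceptional divisors and the transform of $\supp B$,
has a bounded number of geometric strata. Now $a(S,W,D)\le a(S,Y,B)<1$, and the left hand side
is an integer. Hence $S$ is an lc place of $(W,D)$. Each of its geometric components is
determined by a stratum and an ordering of at most three fixed weights. Thus $n$ is bounded.

Finally, suppose that $S$ is a divisor on $Y$. We may assume that $bn>6$. Then the geometric
components of $S$ have bounded degree, so they lie in a bounded number of algebraic equivalence
classes. If $n$ exceeds this number, two of them are algebraically equivalent. They are then
linearly equivalent, since $Y_{\bar k}$ is rationally connected. By Galois symmetry, all of them
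have positive Iitaka dimension. Pass to a small $\QQ$-factorialisation of $Y_{\bar k}$, and apply
Lemma~\ref{movable} to $(1-\epsilon)B+\epsilon\Delta$, where $\Delta\sim_\QQ-K_Y$ is a klt
boundary and $\epsilon>0$ is rational. Letting $\epsilon\to0$ gives $bn\le6$, a contradiction.
So $n$ is bounded.
\end{proof}

\end{document}
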